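# Cramér–Petrov-type moderate deviations for unbounded exchangeable pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Cramér–Petrov theorem for exchangeable pairs whose increments need not be bounded. In the usual scaling, tail probabilities are obtained with relative error $O((1+z)/\sqrt n)$ for all $0\le z\le c\sqrt n$. Both the error and the range are optimal. We also sharpen the moderate deviation theorem of Zhang (2023) under its own hypotheses. Applications are given to sums of local statistics, nonlinear statistics and permutation statistics.

## 1. Introduction

Exchangeable pairs (Stein, 1986) are a basic tool for normal approximation under dependence. Let $(W,W')$ be such a pair, put $\Delta=W-W'$, and suppose that $E\{\Delta\mid W\}=\lambda(W+R)$. Shao and Zhang (2019) showed that, for any symmetric $\Delta^*\ge|\Delta|$,
$$
\sup_z|P(W\le z)-\Phi(z)|\le E\Big|1-\frac1{2\lambda}E\{\Delta^2\mid W\}\Big|+\frac1\lambda E\big|E\{\Delta^*\Delta\mid W\}\big|+E|R| .
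$$

Far in the tail, one needs the relative error instead. Let $W$ be a standardized sum of $n$ i.i.d. random variables with an exponential moment, and let $K^*$ be the Legendre transform of $K(t)=\log Ee^{tW}$. The Cramér–Petrov theorem (Petrov, 1975, Chapter 8) states that
$$
\frac{P(W>z)}{1-\Phi(z)}=e^{z^2/2-K^*(z)}\Big\{1+O\Big(\frac{1+z}{\sqrt n}\Big)\Big\},\qquad 0\le z\le c\sqrt n. \tag{1.1}
$$
The exponent is the sum of Cramér's series. Dropping it leaves an error $O((1+z^3)/\sqrt n)$, which is useful only for $z\le n^{1/6}$.

Most work by Stein's method concerns this weaker statement; see Raič (2007) and Chen, Fang and Shao (2013). Zhang (2023) proved it for unbounded exchangeable pairs. Further unbounded cases were treated by Liu and Zhang (2023) and Fang and Koike (2023). Liu, Shao and Xu (2026) removed one of Zhang's conditions for bounded pairs.

Fang, Luo and Shao (2020) reached $n^{1/4}$ for bounded local statistics by a skewness correction. The closest work to ours is that of Liu, Liu and Lu (2026). They combine exponential tilting with a Stein identity of fixed order $m$ and bounded kernels, and obtain explicit cumulant corrections up to $z=cn^{(m-1)/(2m+2)}$. The cumulant method (Saulis and Statulevičius, 1991) can give (1.1) itself, but it requires bounds on cumulants of every order.

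We prove (1.1) on its whole range for unbounded exchangeable pairs, assuming neither higher-order identities nor cumulant bounds. The proof uses Cramér's conjugate measure and rests on two observations. First, the acceptance rule of Barker (1965) turns the given pair into an exchangeable pair for the conjugate measure. Second, the relevant solution of Stein's equation is of size $1/(1+z)$. This gain compensates for the regression remainder of the new pair, which grows linearly in $z$.

Section 2 states the main results and Section 3 gives the applications. They are proved in Sections 4 and 5, respectively.

## 2. Main results

Let $(X,X')$ be an exchangeable pair of random elements. For a real function $\varphi$, put $W=\varphi(X)$, $W'=\varphi(X')$ and $\Delta=W-W'$. We use the following condition.

**(D1)** There are random variables $D$ and $D^*\ge|D|$ such that $(X,X',D,D^*)$ has the same law as $(X',X,-D,D^*)$. Moreover, $E\{D\mid X\}=\lambda(W+R)$ for a constant $\lambda>0$ and a function $R$ of $X$.

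This is the setting of Chatterjee (2007) and Zhang (2023), except that $D$ may also depend on a random index.

Put $K(t)=\log Ee^{tW}$ and $K^*(z)=\sup_{t\ge0}\{tz-K(t)\}$. Write $E_t$ and $\operatorname{Var}_t$ for expectation and variance under $dP_t=e^{tW-K(t)}dP$. With $\omega_t=1-\tanh(t\Delta/2)\in(0,2)$, define
$$
V_t=\frac{E\{\omega_tD\Delta\mid X\}}{2\lambda},\qquad
U_t=\frac{E\{\omega_tD^*\Delta\mid X\}}{2\lambda},\qquad
A_t=\frac{E\{D\tanh(t\Delta/2)\mid X\}}{\lambda}-R .
$$
At $t=0$ these are, up to sign, the three quantities controlled in Zhang's theorem.

**Theorem 2.1.** *Assume (D1), $EW=0$, $EW^2=1$, and $E\{(1+D^*)e^{\tau_1|W|}\}<\infty$ for some $\tau_1>\tau>0$. Suppose that, for some $\varepsilon>0$ and all $0\le t\le\tau$,*

- **(C1)** $\operatorname{Var}_t(V_t)\le\varepsilon^2$,
- **(C2)** $\operatorname{Var}_t(A_t)\le\varepsilon^2(1+t)^2$,
- **(C3)** $\operatorname{Var}_t(U_t)\le\varepsilon^2$.

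*Then there are absolute constants $c,C>0$ such that*
$$
\left|\frac{P(W>z)}{\{1-\Phi(z)\}\,e^{z^2/2-K^*(z)}}-1\right|\le C\varepsilon(1+z) \tag{2.1}
$$
*whenever $0\le z\le\tau/2$ and $\varepsilon(1+z)\le c$.*

*The conclusion also holds, with $c,C$ depending only on $B\ge1$, if (C3) is replaced by*

- **(C3′)** $E_t(T-B)^+\le\varepsilon$, *where* $T=\frac1{2\lambda}E\{|D\Delta|(1+\Delta^2/\varepsilon^2)\mid X\}$.

**Remark 2.1.** Condition (C3′) is a one-sided moment condition and does not involve $D^*$. It holds automatically if $|\Delta|\le\varepsilon$ and $E\{|D\Delta|\mid X\}\le\lambda B$. It can thus replace the condition on $D^*$, which Liu, Shao and Xu (2026) describe as hard to verify.

**Remark 2.2.** For a standardized sum of $n$ random signs, the hypotheses hold with $\varepsilon\asymp n^{-1/2}$ and $\tau\asymp n^{1/2}$ (see Section 5.2). At a lattice point $z\in[0,c\sqrt n]$, the ratio $P(W=z)/P(W\ge z)$ is of order $(1+z)/\sqrt n$. Hence no continuous approximation has an error of smaller order than (2.1). Since $W\le\sqrt n$, the order of the range is also optimal.

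The next theorem uses only the hypotheses of Zhang (2023, Theorem 2.1). Call $t\ge0$ *admissible* if
$$
E\{(1+|R|+|D|+D^*|\Delta|)e^{tW}\}<\infty .
$$
The integrability of the last term is used implicitly in that paper.

**Theorem 2.2.** *Assume (D1). Suppose that every $t\in[0,\tau]$ is admissible and satisfies*
$$
E_t|1-V_0|\le\delta_1(t),\qquad E_t|U_0|\le\delta_2(t),\qquad E_t|R|\le\delta_3(t),
$$
*where the functions $\delta_j$ are nondecreasing.*

*(i) For every $0\le z\le\tau$,*
$$
\left|\frac{P(W>z)}{\{1-\Phi(z)\}\,e^{K(z)-z^2/2}}-1\right|\le13(1+z)\{\delta_1(z)+\delta_2(z)\}+3\delta_3(z), \tag{2.2}
$$
$$
|K(z)-z^2/2|\le \tfrac12z^2\{\delta_1(z)+\delta_2(z)\}+z\delta_3(z). \tag{2.3}
$$

*(ii) If $0\le z\le\tau/2$ and $\delta:=\delta_1(2z)+\delta_2(2z)+\delta_3(2z)/(1+z)\le1/320$, then for an absolute constant $C$,*
$$
\left|\log\frac{P(W>z)}{1-\Phi(z)}\right|\le C(1+z)^2\delta .
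$$

**Remark 2.3.** Suppose that the right side of (2.3) is at most $\theta$. Adding the two errors in (i) gives
$$
\left|\frac{P(W>z)}{1-\Phi(z)}-1\right|\le20e^\theta\big[(1+z^2)\{\delta_1(z)+\delta_2(z)\}+(1+z)\delta_3(z)\big].
$$
This is Zhang's theorem, with the same constant.

In the typical case $\delta_j(t)\asymp(1+t)/\sqrt n$, his result gives no lower bound on $P(W>z)$ beyond order $n^{1/6}$. Part (i) gives the exact asymptotics for $z=o(n^{1/4})$, and part (ii) is two-sided up to $c\sqrt n$.

**Remark 2.4.** The order of (2.2) cannot be improved. Let $X,X'$ be jointly standard normal with correlation $1-\lambda$, and put $D=X-X'$ and $D^*=|D|$. Fix $z\ge0$ and $0<h\le1/(1+z)$. Let $\varphi$ be continuous, with slope $0$ on $[z,z+h]$, slope $2$ on $[z+h,z+2h]$, and $\varphi(x)=x$ elsewhere. Then $R=X-W$.

As $\lambda\to0$, dominated convergence gives $V_0\to\varphi'(X)$ and $U_0\to0$ in $L^1(P_t)$, uniformly in $t\le z$. Also,
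$$
P_t(z\le X\le z+2h)\le Che^{-(z-t)^2/2}\le Ch\frac{1+t}{1+z}.
$$
For small $\lambda$ we may therefore take $\delta_j(t)=Ch(1+t)/(1+z)$. However, $P(W=z)/P(W\ge z)\asymp(1+z)h$.

The choice $h=(1+z)/\sqrt n$ shows that the hypotheses of Theorem 2.2 cannot yield (1.1). This is why Theorem 2.1 is stated in terms of variances.

## 3. Applications

Throughout this section, $EW=0$ and $EW^2=1$. When we say that (2.1) holds, we mean that it holds for all $z\ge0$ with $\varepsilon(1+z)\le c$.

### 3.1. Sums of local statistics

Let $(X_\alpha)_{\alpha\in\mathcal J}$ be a finite independent family. Let $W=\sum_{i=1}^n\xi_i$, where $\xi_i$ is a function of $(X_\alpha)_{\alpha\in J_i}$, and put $N_\alpha=\{i:\alpha\in J_i\}$. Following Zhang (2023), assume that there are functions $g_{i\alpha}\ge0$ and a constant $a>0$ such that
$$
|\xi_i|\le\sum_{\alpha\in J_i}g_{i\alpha}(X_\alpha),\qquad Ee^{ag_{i\alpha}(X_\alpha)}\le b,\qquad |J_i|\le s,\qquad|N_\alpha|\le d. \tag{3.1}
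$$

**Theorem 3.1.** *Under (3.1), the bound (2.1) holds with $\varepsilon=n^{1/2}d^{3/2}a^{-2}$ and constants depending only on $s$ and $b$.*

*If $a=a_0\sqrt n$, then, with constants depending also on $d$ and $a_0$,*
$$
\frac{z^2}2-K^*(z)=\sum_{k\ge3}\beta_kz^k,\qquad|\beta_k|\le n\Big(\frac C{\sqrt n}\Big)^k,\qquad0\le z\le c\sqrt n. \tag{3.2}
$$
*Here the $\beta_k$ are Cramér's polynomials in the cumulants of $W$; in particular, $\beta_3=EW^3/6$.*

**Remark 3.1.** Zhang (2023) asked for a higher-order approximation for unbounded local statistics. Truncating (3.2) gives one of every order.

For fixed $d$, the estimate behind (3.2) would also yield the result by the cumulant method; compare Heinrich (1982) for $m$-dependent sequences. The first assertion allows $d$ to grow with $n$.

### 3.2. Nonlinear statistics

Let $X_1,\dots,X_n$ be independent and let $W=\varphi(X_1,\dots,X_n)$. Write $x^{i,y}$ for $x$ with its $i$th coordinate replaced by $y$, and put $\nabla_i^y\varphi(x)=\varphi(x)-\varphi(x^{i,y})$. Let $g_i\ge1$ satisfy $Ee^{g_i(X_i)}\le b$, and set $\rho_i(y,y')=g_i(y)+g_i(y')$. Assume that, for $i\ne j$,
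$$
|\nabla_i^y\varphi(x)|\le\eta\,\rho_i(x_i,y),\qquad
|\nabla_i^y\nabla_j^{y'}\varphi(x)|\le a_{ij}\,\rho_i(x_i,y)\,\rho_j(x_j,y'), \tag{3.3}
$$
where $(a_{ij})$ is a nonnegative symmetric matrix with row sums at most $\eta$.

**Theorem 3.2.** *Under (3.3), the bound (2.1) holds with $\varepsilon=\sqrt n\,\eta^2$ and constants depending only on $b$.*

**Remark 3.2.** This is a relative-error analogue of the second-order Poincaré inequalities of Chatterjee (2009). With $\eta\asymp n^{-1/2}$, it gives (1.1) for the following standardized statistics of an i.i.d. sample:

- sums satisfying Cramér's condition;
- nondegenerate $U$-statistics whose kernel changes by at most $g(y)+g(y')$ when one argument moves from $y$ to $y'$, where $g(X_1)$ has an exponential moment;
- $n\phi(\bar X)$ under Cramér's condition, where $\phi$ and $\phi'$ are Lipschitz and $\phi'(EX_1)\ne0$.

The cumulant method cannot give this theorem. For random signs and $\phi(x)=x+x|x|$ on $[-1,1]$, Varadhan's lemma shows that $n^{-1}\log Ee^{tn\phi(\bar X)}$ converges to a function of the form $t^2/2+|t|^3+O(t^4)$. This limit is not analytic, so the cumulants of $n\phi(\bar X)$ obey no bound of the form $k!\,nC^k$.

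### 3.3. Permutation statistics

Let $W=\varphi(\pi)$, where $\pi$ is a uniform permutation of $\{1,\dots,n\}$. For a transposition $\rho$, put $\nabla_\rho\varphi(\pi)=\varphi(\pi)-\varphi(\rho\pi)$. Assume that
$$
|\nabla_\rho\varphi|\le\eta\ \text{ for all }\rho,\qquad|\nabla_\rho\nabla_{\rho'}\varphi|\le\eta/n\ \text{ for all disjoint }\rho,\rho'. \tag{3.4}
$$

**Theorem 3.3.** *Under (3.4), the bound (2.1) holds with $\varepsilon=\sqrt n\,\eta^2$ and absolute constants.*

**Remark 3.3.** This gives (1.1) for $\sum_ia_{i\pi(i)}$ when $|a_{ij}|\le Cn^{-1/2}$, and for $\sum_{i,j}\xi(i,j,\pi(i),\pi(j))$ when $|\xi|\le Cn^{-3/2}$. The ranges obtained by Liu, Liu and Lu (2026) and by Liu, Shao and Xu (2026) for these two statistics are $n^{1/4}$ and $n^{1/6}$, respectively. Those papers also treat random arrays and sparse kernels, respectively, which (3.4) does not cover.

## 4. Proof of main results

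Section 4.1 gives an inequality for a single tilt $t$. Both theorems follow from it by choosing its parameters.

### 4.1. A general moderate deviation result

Let $\Psi(u)=e^{u^2/2}\{1-\Phi(u)\}$. We use the standard bounds on the Mills ratio
$$
m(u):=\sqrt{2\pi}\,\Psi(u)=\int_0^\infty e^{-ur-r^2/2}dr\ \ge\ \max\Big\{\frac1{1+u},\frac u{1+u^2}\Big\},\qquad u\ge0. \tag{4.1}
$$
For $y\in\mathbb R$, let $C_y=\{W\wedge W'\le y<W\vee W'\}$, and define
$$
\kappa_t=\sup_y\frac1{4\lambda}E_t\{\omega_t|D\Delta|\mathbf 1_{C_y}\}.
$$

**Proposition 4.1.** *Assume (D1), and let $t$ be admissible. For all $z\in\mathbb R$ and $\sigma>0$,*
$$
\left|\frac{P(W>z)}{e^{K(t)-tz}\Psi(t\sigma)}-1\right|\le\sqrt{2\pi}\left[\frac{1+t\sigma}{\sigma^2}\big(E_t|V_t-\sigma^2|+3\kappa_t\big)+\frac{E_t|A_t-z|}\sigma\right].
$$

We first transfer the Stein identity to $P_t$. The bound on $\kappa_t$ below adapts the symmetry argument of Shao and Zhang (2019).

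**Lemma 4.2.** *Assume (D1), and let $t$ be admissible. If $E_t|DG(W)|<\infty$, then*
$$
E_t\{(W-A_t)G(W)\}=\frac1{2\lambda}E_t\big[\omega_tD\{G(W)-G(W')\}\big]. \tag{4.2}
$$
*Moreover,*
$$
E_tA_t=E_tW,\qquad E_tU_t=0,\qquad\kappa_t\le\tfrac12E_t|U_t|.
$$
*If $G$ is bounded and absolutely continuous, and $G'(w)=\nu((-\infty,w))$ for a signed measure $\nu$ of total variation $\|\nu\|$, then*
$$
\big|E_t\{(W-A_t)G(W)\}-E_t\{V_tG'(W)\}\big|\le\|\nu\|\,\kappa_t. \tag{4.3}
$$

*Proof.* The weight $e^{tW}\omega_t=2/(e^{-tW}+e^{-tW'})$ is symmetric in $(W,W')$. Hence the measure $\omega_t\,dP_t$ is invariant under $(X,X',D,D^*)\mapsto(X',X,-D,D^*)$. This gives $E_tU_t=0$ and
$$
E_t[\omega_tD\{G(W)+G(W')\}]=0 .
$$
Since $E\{\omega_tD\mid X\}=\lambda(W-A_t)$, we obtain (4.2). Taking $G=1$ gives $E_tA_t=E_tW$.

Next, $|\Delta|\mathbf 1_{C_y}=\Delta(\mathbf 1_{\{W>y\}}-\mathbf 1_{\{W'>y\}})$. By the invariance and $E_tU_t=0$,
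$$
\frac1{4\lambda}E_t\{\omega_tD^*|\Delta|\mathbf 1_{C_y}\}=E_t\{U_t\mathbf 1_{\{W>y\}}\}\le\tfrac12E_t|U_t| .
$$

Finally,
$$
|G(W)-G(W')-\Delta G'(W)|\le\int|W'-y|\,\mathbf 1_{C_y}\,|\nu|(dy).
$$
On $C_y$ we have $|W'-y|+|W-y|=|\Delta|$. The invariance therefore gives
$$
E_t\{\omega_t|D||W'-y|\mathbf 1_{C_y}\}=\tfrac12E_t\{\omega_t|D\Delta|\mathbf 1_{C_y}\}.
$$
Together with (4.2), this proves (4.3). ∎

*Proof of Proposition 4.1.* Put $u=t\sigma$, $Y=(W-z)/\sigma$ and $h(y)=e^{-uy}\mathbf 1_{\{y>0\}}$. Then
$$
P(W>z)=e^{K(t)-tz}E_th(Y).
$$
Let $q(y)=e^{-uy}m(y+u)$, and define
$$
g(y)=\begin{cases}-\Psi(u)\,m(-y),&y\le0,\\ \Psi(u)\,m(y)-q(y),&y>0.\end{cases}
$$
Since $m(0)=\sqrt{\pi/2}$ and $m'(y)=ym(y)-1$, the function $g$ is continuous and solves
$$
g'(y)-yg(y)=h(y)-\Psi(u),
$$
where the left derivative is used at $0$.

By the integral in (4.1), both $m$ and $q$ are positive, decreasing and convex on $[0,\infty)$. Their derivatives increase from $-1$ to $0$. Moreover,
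$$
g'(y)=\Psi(u)\,m'(|y|)-q'(y)\mathbf 1_{\{y>0\}} .
$$
It follows that $|g|\le\sqrt{2\pi}\,\Psi(u)$ and $|g'|\le1$, and that $g'$ has total variation at most $2\Psi(u)+2\le3$.

With $G(w)=\sigma g((w-z)/\sigma)$, we have
$$
\begin{aligned}
\sigma^2\{E_th(Y)-\Psi(u)\}={}&E_t\{(\sigma^2-V_t)G'(W)\}+E_t\{(z-A_t)G(W)\}\\&+E_t\{V_tG'(W)-(W-A_t)G(W)\}.
\end{aligned}
$$
By (4.3), the right side is at most
$$
E_t|V_t-\sigma^2|+\sqrt{2\pi}\,\sigma\Psi(u)E_t|A_t-z|+3\kappa_t
$$
in absolute value. Divide by $\sigma^2\Psi(u)$ and use $1/\Psi(u)\le\sqrt{2\pi}(1+u)$. ∎

### 4.2. Proof of Theorem 2.1

Let $0\le t\le2z$. By symmetry, $D^*(e^{\tau_1|W|}+e^{\tau_1|W'|})$ is integrable. This makes $t$ admissible and justifies the differentiation below. Put $v(t)=E_tV_t$ and $\sigma_t^2=K''(t)$.

*Step 1: the tilted variance.* Taking $G(w)=w-E_tW$ in (4.2) gives $\sigma_t^2=v(t)+\operatorname{Cov}_t(A_t,W)$. By (C2),
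$$
|\sigma_t^2-v(t)|\le\varepsilon(1+t)\sigma_t. \tag{4.4}
$$
Since $\partial_t\log(e^{tW}\omega_t)=W-\Delta/(1+e^{-t\Delta})$, we have
$$
|v'(t)|\le|\operatorname{Cov}_t(V_t,W)|+\frac1{2\lambda}E_t\{\omega_t|D|\Delta^2\}.
$$
The first term is at most $\varepsilon\sigma_t$ by (C1). Under (C3), the second term is at most
$$
\frac1{2\lambda}E_t\{\omega_tD^*\Delta(W-W')\}=2\operatorname{Cov}_t(U_t,W)\le2\varepsilon\sigma_t .
$$
Under (C3′), it is at most $\varepsilon E_tT\le\varepsilon(B+\varepsilon)$.

Recall that $\sigma_0=1$. As long as $\sigma_r\le2$ for all $r\le t$, these bounds and (4.4) give
$$
|v(t)-1|+|\sigma_t^2-1|\le C\varepsilon(1+t). \tag{4.5}
$$
For small $c$, the right side is at most $1/4$ on $[0,2z]$. By continuity, (4.5) holds on this whole interval.

*Step 2: the bound $\kappa_t\le C\varepsilon$.* Under (C3), this follows from Lemma 4.2. Under (C3′), we use a recursive concentration argument in the manner of Chen and Shao (2004).

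Fix $y$ and let $h=8B\varepsilon$. Put
$$
G(w)=h\arctan\frac{w-y}h,\qquad p(w)=G'(w)=\frac1{1+(w-y)^2/h^2}.
$$
Direct calculation gives $|p(w+r)-p(w)|\le p(w)(|r|/h+r^2/h^2)$. Hence
$$
|G(W)-G(W')-\Delta p(W)|\le\frac\varepsilon h\,p(W)\,|\Delta|\Big(1+\frac{\Delta^2}{\varepsilon^2}\Big).
$$
We also have $|G|\le\pi h/2$, $v(t)\ge1/2$, and $E_t|W-A_t|\le\sigma_t+\varepsilon(1+t)\le3$. Therefore (C1), (4.2) and (C3′) yield
$$
\tfrac12E_tp(W)-\varepsilon\le E_t\{V_tp(W)\}\le5h+\frac{2\varepsilon}hE_t\{Tp(W)\}\le5h+\tfrac14E_tp(W)+\varepsilon .
$$
Thus $E_tp(W)\le CB\varepsilon$.

On $C_y$ we have $|W-y|\le|\Delta|$, and so $1\le(1+\Delta^2/\varepsilon^2)p(W)$. Consequently,
$$
\frac1{4\lambda}E_t\{\omega_t|D\Delta|\mathbf 1_{C_y}\}\le E_t\{Tp(W)\}\le BE_tp(W)+\varepsilon\le CB^2\varepsilon .
$$

*Step 3: the saddle point.* By (4.5) and $K'(0)=0$, there is a $t\in[0,2z]$ with $K'(t)=z$. Then $E_tA_t=z$ and $tz-K(t)=K^*(z)$. Proposition 4.1 with $\sigma^2=v(t)$ gives
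$$
P(W>z)=e^{-K^*(z)}\Psi(t\sigma)\{1+O(\varepsilon(1+z))\}.
$$
By (4.5), $t\sigma\ge z/2$ and $|t\sigma-z|\le C\varepsilon(1+z)z$. By (4.1),
$$
|(\log\Psi)'(u)|=\frac1{m(u)}-u\le\frac2{1+u}.
$$
Hence $\Psi(t\sigma)=\Psi(z)\{1+O(\varepsilon(1+z))\}$, which proves (2.1). ∎

### 4.3. Proof of Theorem 2.2

*(i)* Let
$$
Q_t=\frac1{2\lambda}E\{D^*\Delta\tanh(t\Delta/2)\mid X\}\ge0 .
$$
Since $U_t=U_0-Q_t$ and $E_tU_t=0$, we have $E_tQ_t=E_tU_0\le\delta_2(t)$.

For $r\ge0$, the inequality $2r\le e^{2r}-1$ gives $0\le r-\tanh r\le r\tanh r$. Hence
$$
|V_t-V_0|\le Q_t,\qquad|A_t+R-tV_0|\le tQ_t .
$$
Writing $\delta_j=\delta_j(t)$, we obtain
$$
E_t|V_t-1|\le\delta_1+\delta_2,\qquad\kappa_t\le\delta_2,\qquad E_t|A_t-t|\le t(\delta_1+\delta_2)+\delta_3. \tag{4.6}
$$
Proposition 4.1 with $t=z$ and $\sigma=1$ now gives (2.2), because $5\sqrt{2\pi}<13$. Integrating $K'(t)-t=E_tA_t-t$ gives (2.3).

*(ii)* Part (i) gives the upper bound on $P(W>z)$. It also gives the lower bound when $(1+z)\delta\le1/26$.

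In the remaining case, $z\ge1$ and $z\delta\ge1/52$. Put $L=320z\delta\le z$ and $t=z+L$. By (4.6),
$$
E_t|A_t-t|\le2z\delta,\qquad K(t)\ge t^2/2-4z^2\delta .
$$
Let $G(w)=\max\{-1,\min\{1,w-t\}\}$, so that $|w-t|\le1+(w-t)G(w)$. By (4.3) and (4.6),
$$
E_t|W-t|\le1+E_t|A_t-t|+E_t|V_t|+2\kappa_t\le3+2z\delta\le L/2 .
$$
Thus $P_t(|W-t|<L)\ge1/2$, and
$$
P(W>z)\ge\tfrac12e^{K(t)-t(t+L)}\ge e^{-z^2/2-Cz^2\delta}.
$$
Since $1-\Phi(z)\le e^{-z^2/2}$, the proof is complete. ∎

## 5. Proof of other results

In each application, $R=0$ and $D^*=|D|$. Each of $V_t$, $U_t$ and $A_t/(1+t)$ then has the form
$$
F=\lambda^{-1}E\{\Gamma(D,\Delta)\mid X\}.
$$
Here $\Gamma(u,v)$ is the product of a $1$-Lipschitz function of $u$ and a $2$-Lipschitz function of $v$, both vanishing at $0$. In particular,
$$
|\Gamma(u,v)|\le2|uv|,\qquad|\Gamma(u,v)-\Gamma(u',v')|\le2|u-u'||v|+2|u'||v-v'|. \tag{5.1}
$$
By Theorem 2.1, it suffices to check integrability and to show that $\operatorname{Var}_tF\le C\varepsilon^2$ for $0\le t\le c/\varepsilon$.

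For independent coordinates with laws $\mu_\alpha$, we use the following standard construction (compare Chen and Röllin, 2010). Order the coordinates and put $\varphi_\alpha(X)=E\{W\mid X_\beta,\ \beta\le\alpha\}$. Obtain $X'$ by resampling a uniformly chosen coordinate $I$, and let $D=\varphi_I(X)-\varphi_I(X')$. By telescoping, (D1) holds with $1/\lambda$ equal to the number of coordinates. Moreover,
$$
F=\sum_\alpha F_\alpha,\qquad F_\alpha(x)=\int\Gamma\big(\nabla_\alpha^y\varphi_\alpha(x),\nabla_\alpha^y\varphi(x)\big)\,\mu_\alpha(dy). \tag{5.2}
$$

### 5.1. Proof of Theorem 3.1

Put $\gamma_{i\alpha}=ag_{i\alpha}(X_\alpha)$ and $h_i=1+\sum_{\alpha\in J_i}\gamma_{i\alpha}$. Since $1=\operatorname{Var}W\le Cnd/a^2$, we have $\varepsilon\ge cd/a$. It therefore suffices to consider $t\le ca/d$. In this range, the required integrability follows from independence and Hölder's inequality.

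The first step is an estimate of the superstability type (Ruelle, 1970).

**Lemma 5.1.** *Let $0\le t\le a/(8sd)$. Let $M_k$ be the maximum of $E_t\exp(\frac12\sum_{\alpha\in S}\gamma_{i_\alpha\alpha})$ over all $S\subset\mathcal J$ with $|S|\le k$ and all choices $i_\alpha\in N_\alpha$. Then $M_k\le b^{4k}$.*

*Proof.* Hölder's inequality shows that $M_k<\infty$. Fix $S$, and let $W_S$ be the sum of those $\xi_i$ for which $J_i$ meets $S$. Then $t|W_S|\le Y_1+Y_2$, where
$$
Y_1=\frac ta\sum_{\alpha\in S}\sum_{i\in N_\alpha}\gamma_{i\alpha},\qquad Y_2=\frac ta\sum_{i:J_i\cap S\ne\emptyset}\ \sum_{\beta\in J_i\setminus S}\gamma_{i\beta}.
$$
Under $P_t$, the conditional density of $X_S$ given the other coordinates is proportional to $e^{tW_S}$. Hence
$$
E_t\big\{e^{\frac12\sum_S\gamma_{i_\alpha\alpha}}\bigm| X_{S^c}\big\}\le e^{2Y_2}\,\frac{E\,e^{\frac12\sum_S\gamma_{i_\alpha\alpha}+Y_1}}{Ee^{-Y_1}}\le b^{2k}e^{2Y_2}.
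$$

We can write $4Y_2=\frac12\sum p_{i\beta}\gamma_{i\beta}$, where
$$
p_{i\beta}\ge0,\qquad \sum_ip_{i\beta}\le1\ \text{ for each }\beta,\qquad\sum_{i,\beta}p_{i\beta}\le k .
$$
The vertices of this polytope are $0$–$1$ vectors, so convexity gives $E_te^{4Y_2}\le M_k$. Thus $M_k\le b^{2k}M_k^{1/2}$. ∎

We bound the variance by applying the bond representation of Edwards and Sokal (1988) to two copies. Let $X,\tilde X$ be independent, each with the law of $X$ under $P_t$. Until the end of the variance bound, expectations and norms refer to this enlarged space. Put
$$
H_i=h_i(X)+h_i(\tilde X),\qquad\zeta_i=t\{\xi_i(X)+\xi_i(\tilde X)+H_i/a\}\in[0,2tH_i/a].
$$
Given $(X,\tilde X)$, declare each $i$ *open* independently with probability $1-e^{-\zeta_i}$. With $O$ the set of open indices, the joint density of $(X,\tilde X,O)$ is proportional to
$$
\prod_ie^{-tH_i/a}\prod_{i\in O}(e^{\zeta_i}-1).
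$$
Join two sites when they lie in a common $J_i$ with $i\in O$, and call the resulting components *clusters*. The density is unchanged when $X$ and $\tilde X$ are interchanged on any cluster.

Suppose that $x,x'$ take each coordinate from $X$ or $\tilde X$, and that they differ only on a set $\mathcal K$. Each argument of $\Gamma$ in (5.2) is a sum over $i\in N_\alpha$. Its $i$th term is bounded by $C\{H_i/a+g_{i\alpha}(y)\}$, and is the same at $x$ and $x'$ unless $J_i$ meets $\mathcal K$. By (5.1),
$$
|F(x)-F(x')|\le\sum_{\beta\in\mathcal K}L_\beta,\qquad L_\beta=\frac C{a^2}\sum_{i\in N_\beta}\sum_{\alpha\in J_i}\sum_{j\in N_\alpha}H_iH_j .
$$
Lemma 5.1 gives $\|L_\beta\|_4\le C|N_\beta|d/a^2$.

Now interchange the two copies on each cluster independently with probability $1/2$. Conditionally on $(X,\tilde X,O)$, the two resulting values of $F$ have the same law. The Efron–Stein inequality for the coin tosses therefore gives
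$$
2\operatorname{Var}_tF=E\{F(X)-F(\tilde X)\}^2\le E\sum_{\mathcal K}\Big(\sum_{\beta\in\mathcal K}L_\beta\Big)^2\le\sum_\beta E\{L_\beta^2|\mathcal K_\beta|\}, \tag{5.3}
$$
where $\mathcal K$ runs over the clusters and $\mathcal K_\beta$ is the cluster of $\beta$.

Every other site of $\mathcal K_\beta$ lies in the last set of a shortest chain $J_{i_1},\dots,J_{i_k}$ of open sets starting at $\beta$. In such a chain, two sets meet exactly when they are consecutive. There are at most $(sd)^k$ possible chains of length $k$, and each is open with conditional probability at most $(2t/a)^k\prod_rH_{i_r}$.

The sets with odd $r$ are disjoint, and so are those with even $r$. The Cauchy–Schwarz inequality and Lemma 5.1 thus give $\|\prod_rH_{i_r}\|_2\le C^k$. For $t\le ca/d$, it follows that
$$
E\{L_\beta^2|\mathcal K_\beta|\}\le\|L_\beta\|_4^2\Big\{1+s\sum_{k\ge1}(Ctd/a)^k\Big\}\le C|N_\beta|^2d^2a^{-4}.
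$$
Since $\sum_\beta|N_\beta|^2\le nsd$, inequality (5.3) yields $\operatorname{Var}_tF\le C\varepsilon^2$. This proves the first assertion.

For (3.2), we use the inductive form of the cluster expansion (Dobrushin, 1996). Call $i$ and $j$ adjacent if $J_i$ meets $J_j$, and put $q=sd$. For complex $w$ with $|w|\le c\sqrt n$, let $Z_\Lambda=E\exp(w\sum_{i\in\Lambda}\xi_i)$. We claim that
$$
|Z_\Lambda-Z_{\Lambda\setminus\{i\}}|\le\tfrac12|Z_{\Lambda\setminus\{i\}}|,\qquad i\in\Lambda .
$$
Expanding $\prod_j\{1+(e^{w\xi_j}-1)\}$ gives
$$
Z_\Lambda-Z_{\Lambda\setminus\{i\}}=\sum_{\mathcal C}Z_{\Lambda\setminus\bar{\mathcal C}}\;E\prod_{j\in\mathcal C}(e^{w\xi_j}-1).
$$
Here $\mathcal C$ runs over the connected subsets of $\Lambda$ containing $i$, and $\bar{\mathcal C}$ consists of $\mathcal C$ and its neighbours.

There are at most $(eq)^k$ such sets of size $k$. For each of them, induction on $|\Lambda|$ gives $|Z_{\Lambda\setminus\bar{\mathcal C}}|\le2^{qk}|Z_{\Lambda\setminus\{i\}}|$. A proper $q$-colouring and Hölder's inequality bound the expectation by
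$$
\max_j\|e^{w\xi_j}-1\|_q^k\le(C|w|/a)^k .
$$
Summing over $k$ proves the claim for small $c$.

Consequently, $K(\sqrt n\,u)/n$ is analytic and bounded by $1$ on a fixed disc, and it equals $u^2/2+O(u^3)$. Its derivative has an analytic inverse on a smaller fixed disc. Hence $K^*(\sqrt n\,y)/n$ extends to a uniformly bounded analytic function there, and Cauchy's estimates give (3.2). ∎

### 5.2. Proof of Theorem 3.2

The Efron–Stein inequality gives $1\le Cn\eta^2$, so it suffices to consider $t\le c/\eta$. The required integrability follows from the first bound in (3.3).

Let $\nu_i^x$ be the conditional law of $X_i$ under $P_t$, given that the other coordinates agree with $x$. By (3.3) and Jensen's inequality, its density with respect to $\mu_i$ is at most $e^{t\eta(g_i+b)}$. Hence
$$
\int g_i^8\,d\nu_i^x\le C. \tag{5.4}
$$

Suppose that $x$ and $\tilde x$ differ only at $j\ne i$. Interpolate linearly between the exponents defining $\nu_i^x$ and $\nu_i^{\tilde x}$. All intermediate laws satisfy (5.4). Along the interpolation, the derivative of the mean of a function $\phi$ is $t$ times the covariance of $\phi(y)$ and $\varphi(\tilde x^{i,y})-\varphi(x^{i,y})$. If $|\phi(y)-\phi(y')|\le\rho_i(y,y')$, then (3.3) gives
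$$
\Big|\int\phi\,d\nu_i^x-\int\phi\,d\nu_i^{\tilde x}\Big|\le Ct\,a_{ij}\,\rho_j(x_j,\tilde x_j). \tag{5.5}
$$

This is Dobrushin's condition, and we deduce a Poincaré inequality as in Wu (2006). Put
$$
\Pi_iG(x)=\int G(x^{i,y})\,\nu_i^x(dy),\qquad\Pi=\frac1n\sum_i\Pi_i .
$$
For bounded $G$, let $\ell_j(G)=\sup|\nabla_j^yG(x)|/\rho_j(x_j,y)$ and $\ell=\sum_j\ell_j$. Then $\ell_i(\Pi_iG)=0$, while (5.5) gives
$$
\ell_j(\Pi_iG)\le\ell_j(G)+Cta_{ij}\ell_i(G),\qquad j\ne i .
$$
For small $c$, it follows that $\ell(\Pi G)\le(1-\frac1{2n})\ell(G)$. By (5.4), $\operatorname{Var}_tG\le C\ell(G)^2$. Thus
$$
\operatorname{Var}_t(\Pi^kG)\le C\ell(G)^2\Big(1-\frac1{2n}\Big)^{2k}.
$$
The operator $\Pi$ is self-adjoint and bounded functions are dense. By the spectral theorem, $\Pi$ has norm at most $1-\frac1{2n}$ on centred functions. Therefore
$$
\operatorname{Var}_tG\le2\sum_jE_t(G-\Pi_jG)^2,\qquad G\in L^2(P_t). \tag{5.6}
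$$

Each $\varphi_i$ also satisfies (3.3). By (5.1) and (5.2),
$$
|\nabla_j^yF(x)|\le C\eta^2\rho_j(x_j,y)^2+C\eta\,\rho_j(x_j,y)\sum_{i\ne j}a_{ij}\,g_i(x_i)^2 .
$$
By (5.4), $E_t(F-\Pi_jF)^2\le C\eta^4$. Now (5.6) gives $\operatorname{Var}_tF\le Cn\eta^4$. ∎

### 5.3. Proof of Theorem 3.3

**Lemma 5.2.** *If $\theta:=t\eta\in[0,1/4]$ and $|\nabla_\rho G|\le1$ for all $\rho$, then $\operatorname{Var}_tG\le n$.*

*Proof.* Let $Q$ be $P_t$ conditioned on the values of $\pi$ at $n-k$ positions. Call the remaining $k$ positions and $k$ values *free*. Suppose that $G$ changes by at most $1$ on the support of $Q$ when two free values are transposed.

We prove by induction on $k$ that $E_Q\{G\mid\pi(i)=u\}$ oscillates by at most $2$ when one of the free indices $i,u$ varies and the other is fixed. Once this is known up to $k$, revealing the free positions one at a time gives $\operatorname{Var}_QG\le k$.

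The case $k=1$ is trivial. Condition (3.4) is preserved under $\pi\mapsto\pi^{-1}$, so in the inductive step it suffices to vary $u$.

Let $\rho=(u\,v)$, $Q'=Q(\,\cdot\mid\pi(i)=u)$ and $\psi=e^{-t\nabla_\rho\varphi}\in[e^{-\theta},e^\theta]$. Then
$$
E_Q\{G\mid\pi(i)=v\}=\frac{E_{Q'}\{G(\rho\pi)\psi\}}{E_{Q'}\psi}.
$$
This differs from $E_{Q'}G$ by at most $1+e^\theta|\operatorname{Cov}_{Q'}(G,\psi)|$.

Decompose the covariance by conditioning on $\pi^{-1}(v)$. The conditional mean of $G$ oscillates by at most $2$, by induction, and that of $\psi$ by at most $2\theta e^\theta$. The covariance of these two means is thus at most $\theta e^\theta$ in absolute value.

Given $\pi^{-1}(v)$, transposing two remaining free values changes $\psi$ by at most $\theta e^\theta/n$. By the inductive variance bound, the conditional covariance is also at most $\theta e^\theta$ in absolute value. The oscillation is therefore at most $1+2\theta e^{2\theta}\le2$. ∎

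To construct $D$, let $\varphi_S(\pi)$ be the average of $\varphi(\sigma\pi)$ over all permutations $\sigma$ fixing $S$ pointwise. For an ordering $u_1,\dots,u_n$ of the values, put $S_k=\{u_1,\dots,u_k\}$. Decomposition into cosets gives
$$
\varphi_{S_k}-\varphi_{S_{k-1}}=\frac1{n-k+1}\sum_{l>k}\nabla_{(u_k\,u_l)}\varphi_{S_k}.
$$
Take the ordering uniformly at random, and define
$$
\varphi^\rho=\frac1n\sum_{k<l}\frac1{n-k+1}E\{\varphi_{S_k}\mid(u_k\,u_l)=\rho\},
$$
where the expectation is over the ordering. This is a nonnegative combination of the functions $\pi\mapsto\varphi(\sigma\pi)$, with total weight at most $1$. Hence $\varphi^\rho$ satisfies (3.4).

Let $\rho$ be a uniform transposition, and put $\pi'=\rho\pi$ and $D=\nabla_\rho\varphi^\rho(\pi)$. By telescoping, $E\{D\mid\pi\}=W/n$, so (D1) holds with $\lambda=1/n$.

A given transposition $\rho'$ meets at most a fraction $4/n$ of all transpositions. Thus (5.1) and (3.4) give $|\nabla_{\rho'}F|\le20\eta^2$. Lemma 5.2 now yields $\operatorname{Var}_tF\le400n\eta^4$ for $t\le1/(4\eta)$.

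The same lemma at $t=0$ gives $1=\operatorname{Var}W\le n\eta^2$, and so $\varepsilon\ge\eta$. Theorem 2.1 completes the proof. ∎
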